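\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\TM}{\mathcal{TM}}
\newcommand{\RTC}{\mathcal{RTC}}
\newcommand{\CC}{\C \boxtimes \overline{\C}}
\newcommand{\fld}{\mathbb{K}}
\newcommand{\tid}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ann}{\mathrm{an}}
\newcommand{\cre}{\mathrm{cr}}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
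\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\newtheorem{DEF}[THM]{Definition}

\title{The Trace Form of a Pivotal Monoidal Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hardiman showed that the trace of an indecomposable pivotal monoidal functor from a modular tensor category to a multifusion category, once extended to the tube category, is a haploid, symmetric, commutative Frobenius algebra. We give a short proof, in which the counit is the character of the regular representation. Computing one categorical trace in two ways shows that this counit is non-zero, and indecomposability then forces the associated pairing to be non-degenerate. The proof uses neither the braiding of the domain nor the semisimplicity of its Drinfeld centre, and it applies to every spherical fusion category of non-zero dimension. The same computation recovers the result of King and Hardiman that, for a module category, the algebra has the dimension required for modular invariance.
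\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the main theorem of~\cite{Har}, which attaches a Frobenius algebra to a pivotal monoidal functor $\M \colon \C \to \D$. We first recall the theorem and its context, then describe the proof and compare it with earlier work.

The chiral data of a rational conformal field theory form a modular tensor category (MTC) $\C$, and its boundary conditions form a module category over $\C$. Its partition function on the torus is a \emph{modular invariant}: a non-negative integer matrix which commutes with the S-matrix and the T-matrix and has $(\tid,\tid)$-entry $1$. To pass from the boundary to the torus, Hardiman extends the trace $X \mapsto \Hom_\D(\M(X),\tid)$ of $\M$ to a representation $\TM$ of the tube category. The simple multiplicities of $\TM$ form a matrix $Z(\TM)$. His main theorem~\cite[Theorem 6.7]{Har} is the following.

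\begin{quote}
\emph{If $\C$ is an MTC, the idempotent completion of $\D$ is multifusion and $\M$ is indecomposable, then $\TM$ is a haploid, symmetric, commutative Frobenius algebra.}
\end{quote}

\noindent A criterion of Kong and Runkel~\cite{KR} then reduces the modular invariance of $Z(\TM)$ to the equation $d(\TM) = d(\C)$.

Our proof is modelled on a fact about finite field extensions: the pairing $(a,b) \mapsto \Tr(ab)$ is non-degenerate as soon as $\Tr \neq 0$, because every non-zero element has an inverse. Section~\ref{sec:prelim} recalls the definitions. In Section~\ref{sec:algebra} we take the object $A$ of $\C$ which represents the trace of $\M$, and read off its half braiding and its product from the universal property. Section~\ref{sec:frob} supplies the two ingredients of the argument for fields. Lemma~\ref{lem:split} provides the inverses. Lemma~\ref{lem:count} expresses $d(\C)$ linearly in terms of the trace form of $A$, so that this form cannot vanish. The result is Theorem~\ref{thm:main}, in which modularity is weakened to $d(\C) \neq 0$. Section~\ref{sec:modular}, which is not needed for the proof, draws the consequences for modular invariants.

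Several routes to this theorem, or to its close relatives, are already known. The proof in~\cite{Har} decomposes $\TM$ by means of the equivalence $Z(\C) \cong \CC$, describes the tensor product of the resulting idempotents graphically, and checks the axioms on multiplicity spaces. A second route goes through \'etale algebras. Davydov, M\"uger, Nikshych and Ostrik obtain a connected \'etale algebra from any central functor between fusion categories~\cite[Lemma 3.5]{DMNO}, and such an algebra is Frobenius if it has trivial twist and non-zero dimension~\cite[Proposition 3.11]{LW}. To use this here, one must know that $Z(\C)$ and the relative centre of $\M$ are fusion categories, and one relies on the correspondence between semisimple module categories and separable algebras. A third route, which reaches beyond the semisimple case, uses relative Serre functors, unimodularity and ambidextrous adjunctions; see Fuchs and Schweigert~\cite{FSc}, Flake, Laugwitz and Posur~\cite{FLP}, and Jaklitsch and Yadav~\cite{JY}. Finally, for module categories, King and Hardiman~\cite{KH} identify $\TM$ with the full centre. The proof below needs none of these results. It uses only the formal facts listed in Section~\ref{sec:prelim}.

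Several of its ideas are borrowed. The algebra of Section~\ref{sec:algebra} is the one constructed by Brugui\`eres and Natale~\cite{BN1,BN2} (see also~\cite{DMNO}), and its agreement with $\TM$ is pointed out in~\cite[Remark 6.8]{Har}. Lemma~\ref{lem:split} and Proposition~\ref{prop:haploid} are versions of~\cite[Proposition 6.3]{Har} which do not mention a braiding. Kirillov and Ostrik~\cite{KO} deduce non-degeneracy from simplicity for commutative algebras, and the trace form appears as a counit in the work of Fuchs, Runkel and Schweigert~\cite{FRS}. All that we need of this is proved below. What we add is Lemma~\ref{lem:count}, a pivotal analogue of the Frobenius--Perron dimension count for the adjoint of a tensor functor~\cite[Section 6.2]{EGNO}, and the observation that it replaces all of the structure theory above.

\vspace{0.8em}

\noindent \textbf{Conventions.} We work over an algebraically closed field $\fld$ of any characteristic. Categories and functors are $\fld$-linear, $\Hom$-spaces are finite dimensional, and monoidal functors are strong. Throughout, $\C$ is a spherical fusion category with complete set of simples $\I$, $\D$ is a pivotal monoidal category and $\M \colon \C \to \D$ is a pivotal monoidal functor. The tensor product of objects of $\C$ is written $XY$. We suppress the coherence isomorphisms of $\C$, $\D$ and $\M$.

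\section{Preliminaries on Traces and the Centre} \label{sec:prelim}

An object $X$ of a pivotal category has a dual $X^\vee$ and four duality maps
\begin{align*}
\cre_X &\colon \tid \to X \otimes X^\vee, & \ann_X &\colon X^\vee \otimes X \to \tid, \\
\cre'_X &\colon \tid \to X^\vee \otimes X, & \ann'_X &\colon X \otimes X^\vee \to \tid,
\end{align*}
all of which are preserved by a pivotal functor. The left and right transposes of a morphism agree. For $g \colon X \to \tid$ this says that
\begin{equation} \label{eq:pivotal}
(g \otimes \id_{X^\vee}) \circ \cre_X = (\id_{X^\vee} \otimes g) \circ \cre'_X .
\end{equation}
The \emph{partial traces} of $f \colon G \otimes X \to G \otimes Y$ and $h \colon X \otimes G \to Y \otimes G$ are the morphisms from $X$ to $Y$ given by
\begin{align*}
\tr^L_G(f) &\defeq (\ann_G \otimes \id_Y) \circ (\id_{G^\vee} \otimes f) \circ (\cre'_G \otimes \id_X), \\
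\tr^R_G(h) &\defeq (\id_Y \otimes \ann'_G) \circ (h \otimes \id_{G^\vee}) \circ (\id_X \otimes \cre_G).
\end{align*}
For $X = Y = \tid$ these are the usual left and right traces. Their values on $\id_G$ are the dimensions $d^L(G), d^R(G) \in \End(\tid)$. In $\C$ the left and right versions are equal scalars, denoted $\tr$ and $d$. Decomposing an object $W$ of $\C$ into simples gives, for $q \in \End_\C(W)$,
\begin{equation} \label{eq:trace}
\tr(q) = \sum_{S \in \I} d(S) \, \Tr\big(q \circ - \mid \Hom_\C(S,W)\big),
\end{equation}
where $\Tr$ is the trace of a linear map.

The dimension of $\C$ is $d(\C) \defeq \sum_{S \in \I} d(S)^2$. It is non-zero when $\C$ is an MTC, since the square of the invertible S-matrix is $d(\C)$ times a permutation matrix~\cite[Section II.3]{Tur}.

An object of the \emph{Drinfeld centre} $Z(\C)$ is an object $V$ of $\C$ with a \emph{half braiding}, that is, a natural isomorphism $\tau_X \colon VX \to XV$ such that $\tau_{XY} = (\id_X \otimes \tau_Y) \circ (\tau_X \otimes \id_Y)$. The morphisms of $Z(\C)$ are the morphisms of $\C$ which intertwine the half braidings; we call them \emph{central}. The category $Z(\C)$ is braided by the half braidings. It is pivotal, with the same duality maps as $\C$~\cite[Chapter 5]{TV}. As the tensor product is exact, a half braiding restricts to the kernel of a central morphism, so kernels in $Z(\C)$ are computed in $\C$.

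The \emph{tube category} $\TC$ has the same objects as $\C$, and $\Hom_{\TC}(X,Y)$ is spanned by elements $\alpha_G$, where $G$ is an object of $\C$ and $\alpha \in \Hom_\C(GX,YG)$. Its category $\RTC$ of contravariant representations is equivalent to $Z(\C)$~\cite[Section 7]{HarZ}. The equivalence sends $(V,\tau)$ to $\Hom_\C(-,V)$, on which $\alpha_G$ acts by
\begin{equation} \label{eq:dictionary}
f \mapsto \tr^L_G\big(\tau_G \circ (f \otimes \id_G) \circ \alpha\big), \qquad f \in \Hom_\C(Y,V).
\end{equation}
The braided pivotal structure of $\RTC$ is defined in~\cite{Har} by transport along this equivalence. A Frobenius algebra in $\RTC$ is therefore, by definition, one in $Z(\C)$.

\begin{DEF}[{\cite[Section 3]{Har}}]
The representation $\TM$ has $\TM(X) = \Hom_\D(\M(X),\tid)$, and $\alpha_G \in \Hom_{\TC}(X,Y)$ acts by
\begin{equation} \label{eq:tm}
\beta \mapsto \tr^L_{\M(G)}\big((\beta \otimes \id_{\M(G)}) \circ \M(\alpha)\big), \qquad \beta \in \TM(Y).
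\end{equation}
\end{DEF}

Let $(A,\mu,\eta)$ be an algebra in $Z(\C)$, with half braiding $\sigma$. It is \emph{commutative} if $\mu \circ \sigma_A = \mu$, and \emph{haploid} if $\Hom_{Z(\C)}(\tid,A)$ is one-dimensional. A central morphism $\eps \colon A \to \tid$ determines two central morphisms from $A$ to $A^\vee$,
\begin{equation} \label{eq:phi}
\begin{aligned}
\phi &\defeq \big((\eps \circ \mu) \otimes \id_{A^\vee}\big) \circ (\id_A \otimes \cre_A), \\
\phi' &\defeq \big(\id_{A^\vee} \otimes (\eps \circ \mu)\big) \circ (\cre'_A \otimes \id_A).
\end{aligned}
\end{equation}
We say that $A$ is \emph{Frobenius} with counit $\eps$ if $\phi$ is invertible, and \emph{symmetric} if moreover $\phi = \phi'$. In any rigid monoidal category this definition of a Frobenius algebra is equivalent to the one by a coproduct~\cite[Proposition 8]{FSt}, the coproduct being $(\mu \otimes \phi^{-1}) \circ (\id_A \otimes \cre_A)$.

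\section{$\TM$ as a Commutative Algebra} \label{sec:algebra}

As $\C$ is semisimple and $\I$ is finite, the functor $\Hom_\D(\M(-),\tid)$ is represented by the object
\[
A \defeq \bigoplus_{S \in \I} \Hom_\D(\M(S),\tid) \cdot S .
\]
Let $e \colon \M(A) \to \tid$ be the universal element. For $f \colon W \to XA$ in $\C$ we cap off the last factor with $e$ and write
\[
[f] \defeq (\id_{\M(X)} \otimes e) \circ \M(f) \colon \M(W) \to \M(X).
\]
Since $\M$ preserves the duality maps, every $f \colon GW \to GA$ satisfies
\begin{equation} \label{eq:cap_trace}
[\tr^L_G(f)] = \tr^L_{\M(G)}([f]).
\end{equation}

\begin{LEMMA} \label{lem:lift}
The map $f \mapsto [f]$ is a linear bijection
\[
\Hom_\C(W,XA) \to \Hom_\D(\M(W),\M(X)).
\]
Likewise, $f \mapsto (e \otimes \id_{\M(X)}) \circ \M(f)$ is a bijection from $\Hom_\C(W,AX)$ to the same space.
\end{LEMMA}

\begin{proof}
For $X = \tid$ this is the universal property of $e$. In general, duality identifies the two displayed spaces with $\Hom_\C(X^\vee W,A)$ and $\Hom_\D(\M(X^\vee W),\tid)$. These identifications commute with $f \mapsto [f]$ because $\M$ preserves $\ann_X$. The second statement is proved in the same way, using $WX^\vee$ and $\ann'_X$.
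\end{proof}

We may therefore define $\sigma_X \colon AX \to XA$, $\mu \colon AA \to A$ and $\eta \colon \tid \to A$ by
\begin{equation} \label{eq:rules}
[\sigma_X] = e \otimes \id_{\M(X)}, \qquad [\mu] = e \otimes e, \qquad [\eta] = \id_\tid .
\end{equation}

\begin{PROP} \label{prop:algebra}
The pair $(A,\sigma)$ is an object of $Z(\C)$ whose associated representation of $\TC$ is $\TM$. The morphisms $\mu$ and $\eta$ make it a commutative algebra.
\end{PROP}

\begin{proof}
Composition with $\sigma_X$ carries one bijection of Lemma~\ref{lem:lift} to the other, for every $W$. So $\sigma_X$ is invertible by the Yoneda lemma. The remaining axioms are listed below, with $g \colon X \to Y$ a morphism of $\C$. In each line, \eqref{eq:rules} shows that $[-]$ sends all sides to the morphism on the right, so the axiom holds by Lemma~\ref{lem:lift}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
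\sigma_Y \circ (\id_A \otimes g) = (g \otimes \id_A) \circ \sigma_X & e \otimes \M(g) \\
\sigma_{XY} = (\id_X \otimes \sigma_Y) \circ (\sigma_X \otimes \id_Y) & e \otimes \id_{\M(XY)} \\
\sigma_X \circ (\eta \otimes \id_X) = \id_X \otimes \eta & \id_{\M(X)} \\
\sigma_X \circ (\mu \otimes \id_X) = (\id_X \otimes \mu) \circ (\sigma_X \otimes \id_A) \circ (\id_A \otimes \sigma_X) & e \otimes e \otimes \id_{\M(X)} \\
\mu \circ (\mu \otimes \id_A) = \mu \circ (\id_A \otimes \mu) & e \otimes e \otimes e \\
\mu \circ (\eta \otimes \id_A) = \id_A = \mu \circ (\id_A \otimes \eta) & e \\
\mu \circ \sigma_A = \mu & e \otimes e
\end{array}
\]
For instance, $[\mu \circ \sigma_A] = (e \otimes e) \circ \M(\sigma_A) = e \circ [\sigma_A] = e \otimes e$. The first two lines say that $\sigma$ is a half braiding, the next two that $\eta$ and $\mu$ are central, and the last three that $A$ is a commutative algebra.

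Finally, for $f \colon Y \to A$ and $\alpha \colon GX \to YG$, equations \eqref{eq:cap_trace} and \eqref{eq:rules} give
\[
\big[\tr^L_G\big(\sigma_G \circ (f \otimes \id_G) \circ \alpha\big)\big] = \tr^L_{\M(G)}\big(([f] \otimes \id_{\M(G)}) \circ \M(\alpha)\big).
\]
Thus $f \mapsto [f]$ identifies the action~\eqref{eq:dictionary} with the action~\eqref{eq:tm}.
\end{proof}

\begin{REM}
For morphisms $f$ and $g$ into $A$ we have $[\mu \circ (f \otimes g)] = [f] \otimes [g]$. So the product is induced by the tensor product of $\D$, and this is the algebra structure of~\cite[Proposition 6.2]{Har}.
\end{REM}

\section{The Trace Form and the Frobenius Property} \label{sec:frob}

\begin{DEF}
The \emph{trace form} of $A$ is $\eps \defeq \tr^R_A(\mu) \colon A \to \tid$.
\end{DEF}

The trace form is central, because it is built from $\mu$ and the duality maps of $A$. Let $\phi$ and $\phi'$ be given by~\eqref{eq:phi} for this choice of $\eps$. We shall show in turn that $\phi = \phi'$, that $\eps \neq 0$, and that $\phi$ is invertible.

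\begin{PROP} \label{prop:symmetric}
We have $\phi = \phi'$.
\end{PROP}

\begin{proof}
Put $P = (\mu \otimes \id_{A^\vee}) \circ (\id_A \otimes \cre_A)$ and $Q = (\id_{A^\vee} \otimes \mu) \circ (\cre'_A \otimes \id_A)$. By \eqref{eq:rules} and \eqref{eq:pivotal},
\[
[\sigma_{A^\vee} \circ P] = (e \otimes \id) \circ \cre_{\M(A)} \circ e = (\id \otimes e) \circ \cre'_{\M(A)} \circ e = [Q].
\]
Hence $\sigma_{A^\vee} \circ P = Q$. As $\eps$ is central,
\[
\phi = (\eps \otimes \id) \circ P = (\id \otimes \eps) \circ \sigma_{A^\vee} \circ P = (\id \otimes \eps) \circ Q = \phi' . \qedhere
\]
\end{proof}

From now on we assume that the idempotent completion of $\D$ is multifusion. The pivotal structure extends to the completion, and passing to it does not change $\TM$. We may therefore suppose that $\D$ itself is multifusion.

Let $\J$ be a set of representatives for the simple objects of $\D$ which are summands of some $\M(X)$. By Lemma~\ref{lem:lift}, the trace form defines a linear map
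\[
t \colon \End_\D(\tid) \to \fld, \qquad t([a]) \defeq \eps \circ a \quad \text{for } a \in \Hom_\C(\tid,A).
\]

\begin{LEMMA} \label{lem:count}
In $\End_\D(\tid)$ we have
\begin{equation} \label{eq:count}
\sum_{U \in \J} t\big(d^L(U)\big) \, d^R(U) = d(\C) \, \id_\tid .
\end{equation}
In particular, if $d(\C) \neq 0$ then $\eps \neq 0$.
\end{LEMMA}

\begin{proof}
Let $U \in \J$. By Lemma~\ref{lem:lift} there is a morphism $p \colon X \to XA$ such that $[p] \in \End_\D(\M(X))$ is an idempotent with image $U$. We compute the trace of
\[
q \defeq (\id_X \otimes \mu) \circ (p \otimes \id_A) \in \End_\C(XA)
\]
in two ways.

First, $\tr^R_A(q) = (\id_X \otimes \eps) \circ p$. As $\C$ is spherical, we may take the remaining trace on the left, which gives $\tr(q) = \eps \circ \tr^L_X(p)$. By~\eqref{eq:cap_trace}, $[\tr^L_X(p)]$ is the left trace of the idempotent $[p]$, which is $d^L(U)$. So $\tr(q) = t(d^L(U))$.

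Second, every $g \colon S \to XA$ satisfies
\[
[q \circ g] = ([p] \otimes e) \circ \M(g) = [p] \circ [g].
\]
Lemma~\ref{lem:lift} therefore identifies $q \circ -$ with a projection of $\Hom_\D(\M(S),\M(X))$ onto $\Hom_\D(\M(S),U)$. Now~\eqref{eq:trace} gives
\[
t\big(d^L(U)\big) = \tr(q) = \sum_{S \in \I} d(S) \dim \Hom_\D(\M(S),U).
\]
Multiply this by $d^R(U)$ and sum over $U \in \J$. Since $d^R$ is additive and $\M$ is pivotal, the right-hand side becomes $\sum_S d(S) \, d^R(\M(S)) = \sum_S d(S)^2 \, \id_\tid$.
\end{proof}

The unit of $\D$ is a sum $\bigoplus_{i \in \Lambda} \tid_i$ of pairwise non-isomorphic simple objects, with $\tid_i \otimes \tid_i \cong \tid_i$ and $\tid_i \otimes \tid_j = 0$ for $i \neq j$~\cite[Section 4.3]{EGNO}. As in~\cite[Section 6]{Har}, we call $\M$ \emph{indecomposable} if there is no non-empty proper subset $K \subset \Lambda$ such that $\tid_i \otimes \M(X) \otimes \tid_j = 0$ for all $X$ whenever exactly one of $i$ and $j$ lies in $K$.

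\begin{LEMMA} \label{lem:split}
Suppose that $\M$ is indecomposable, and let $f \colon (V,\tau) \to (A,\sigma)$ be a non-zero central morphism. Then $[f] \colon \M(V) \to \tid$ is an epimorphism, and there is a morphism $s \colon \tid \to VA$ in $\C$ such that
\[
\mu \circ (f \otimes \id_A) \circ s = \eta .
\]
\end{LEMMA}

\begin{proof}
As $[f] \neq 0$, its image is $\tid_K \defeq \bigoplus_{i \in K} \tid_i$ for some non-empty $K \subseteq \Lambda$. Applying $[-]$ to $\sigma_X \circ (f \otimes \id_X) = (\id_X \otimes f) \circ \tau_X$ gives
\[
[f] \otimes \id_{\M(X)} = (\id_{\M(X)} \otimes [f]) \circ \M(\tau_X).
\]
Since $\M(\tau_X)$ is invertible, taking images gives $\tid_K \otimes \M(X) \cong \M(X) \otimes \tid_K$. Suppose that exactly one of $i$ and $j$ lies in $K$, and tensor with $\tid_i$ on the left and $\tid_j$ on the right. One side becomes $\tid_i \otimes \M(X) \otimes \tid_j$ and the other becomes $0$. Indecomposability now gives $K = \Lambda$, so $[f]$ is an epimorphism.

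As $\D$ is semisimple, $[f]$ has a section. By Lemma~\ref{lem:lift} the section is $[s]$ for some $s \colon \tid \to VA$, and then $[\mu \circ (f \otimes \id_A) \circ s] = [f] \circ [s] = \id_\tid = [\eta]$.
\end{proof}

\begin{PROP} \label{prop:haploid}
If $\M$ is indecomposable then $A$ is haploid.
\end{PROP}

\begin{proof}
We have $\eta \neq 0$ because $[\eta] = \id_\tid$. Let $f \colon \tid \to A$ be central, and let $\lambda$ be one of the coordinates of $[f] \in \End_\D(\tid) = \fld^\Lambda$. Then $[f - \lambda \eta]$ is not an epimorphism, so $f = \lambda \eta$ by Lemma~\ref{lem:split}.
\end{proof}

\begin{THM} \label{thm:main}
Let $\C$ be a spherical fusion category with $d(\C) \neq 0$, for example an MTC. Let $\D$ be a pivotal monoidal category whose idempotent completion is multifusion, and let $\M \colon \C \to \D$ be an indecomposable pivotal monoidal functor. Then the trace form makes $\TM$ a haploid, symmetric, commutative Frobenius algebra.
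\end{THM}

\begin{proof}
By Propositions~\ref{prop:algebra}, \ref{prop:symmetric} and~\ref{prop:haploid}, it remains to show that $\phi \colon A \to A^\vee$ is invertible. Let $f \colon V \to A$ be its kernel in $Z(\C)$. Since $\eps \circ \mu = \ann_A \circ (\phi \otimes \id_A)$, we have $\eps \circ \mu \circ (f \otimes \id_A) = 0$. Suppose that $f \neq 0$, and take $s$ as in Lemma~\ref{lem:split}. By associativity,
\[
\eps = \eps \circ \mu \circ (\eta \otimes \id_A) = \eps \circ \mu \circ (f \otimes \id_A) \circ (\id_V \otimes \mu) \circ (s \otimes \id_A) = 0,
\]
which contradicts Lemma~\ref{lem:count}. So $\phi$ is a monomorphism in $\C$. As $A$ and $A^\vee$ have the same length, $\phi$ is invertible in $\C$, and hence in $Z(\C)$.
\end{proof}

\begin{REM}
In characteristic zero, every fusion category has non-zero dimension~\cite[Theorem 2.3]{ENO}. The theorem then holds for all spherical fusion categories.
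\end{REM}

\section{Module Categories and Modular Invariance} \label{sec:modular}

Let $\M \colon \C \to \End(\B)$ be a semisimple module category with finitely many simple objects. We call it \emph{pivotal} if it induces a pivotal structure on its full image~\cite[Section 7]{Har}. In that case we take $\D$ to be the full subcategory of $\End(\B)$ on the summands of the objects $\M(X)$, which is a pivotal multifusion category. The following result is due to King and Hardiman~\cite{KH}, who prove it using the characters of the fusion algebra. Here it is a special case of~\eqref{eq:count}.

\begin{PROP} \label{prop:dimension}
If $\M$ is an indecomposable pivotal module category then $d(\TM) = d(\C)$.
\end{PROP}

\begin{proof}
The set $\Lambda$ indexes the simple objects of $\B$. The simple objects of $\End(\B)$ are matrix units $U_{ij}$, with $U_{ii} = \tid_i$, $U_{ij}^\vee \cong U_{ji}$ and $U_{ij} \otimes U_{jk} \cong U_{ik}$. The pairs $(i,j)$ with $U_{ij} \in \J$ thus form an equivalence relation, and by indecomposability all pairs occur.

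Let $\pi_i \in \End_\D(\tid)$ be the projection onto $\tid_i$, and let $U = U_{ij}$. As $U \otimes U^\vee \otimes U$ is simple, the zig-zag identities show that $\cre_U \otimes \id_U$ is inverse to $\id_U \otimes \ann_U$, and that $\ann'_U \otimes \id_U$ is inverse to $\id_U \otimes \cre'_U$. Hence $d^R(U) = \lambda \pi_i$ and $d^L(U) = \lambda^{-1} \pi_j$ for some $\lambda \in \fld^*$. The left-hand side of~\eqref{eq:count} is therefore $\sum_{i,j} t(\pi_j) \pi_i = t(\id_\tid) \, \id_\tid$. Finally, $t(\id_\tid) = \eps \circ \eta = d(A)$.
\end{proof}

Now let $\C$ be an MTC over $\mathbb{C}$, with T-matrix $\Tc$. There is a ribbon equivalence $Z(\C) \cong \CC$~\cite{Mug}, and $Z(\TM)_{IJ}$ is the multiplicity of $I \boxtimes J$ in $A$. The criterion of Kong and Runkel~\cite[Theorem 3.4]{KR} concerns a haploid, symmetric, commutative Frobenius algebra in $\CC$: if its dimension is $d(\C)$, then its matrix of multiplicities commutes with the S-matrix. We thus recover~\cite[Corollary 6.9]{Har}, together with its refinement in~\cite{KH}.

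\begin{COR}
Let $\C$ be an MTC over $\mathbb{C}$ and let $\M$ be as in Theorem~\ref{thm:main}. If $d(\TM) = d(\C)$, and in particular if $\M$ is a pivotal module category, then $Z(\TM)$ is a modular invariant.
\end{COR}

\begin{proof}
By Theorem~\ref{thm:main}, Proposition~\ref{prop:dimension} and the criterion above, only T-invariance remains to be checked. The twist of $A$ is $\theta_A = \tr^L_A(\sigma_A)$. By \eqref{eq:cap_trace}, \eqref{eq:rules} and \eqref{eq:pivotal},
\[
[\theta_A] = \tr^L_{\M(A)}(e \otimes \id_{\M(A)}) = e,
\]
so $\theta_A = \id_A$. The twist acts on $I \boxtimes J$ by $\Tc_{II}/\Tc_{JJ}$. Hence $\Tc_{II} = \Tc_{JJ}$ whenever $Z(\TM)_{IJ} \neq 0$, and so $Z(\TM)$ commutes with the diagonal matrix $\Tc$.
\end{proof}

\end{document}
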